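\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\bi}{^{(i)}}
\newcommand{\bs}{^{(\star)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Bounded regret in stochastic bandits from two moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bubeck, Perchet and Rigollet showed that a randomized policy has regret bounded over time when it is given the optimal mean and a lower bound on the smallest gap. We give a short proof of their three bounds, for the same policy and with smaller constants. It uses no concentration inequality, and needs only the second and fourth moments of the rewards. The same argument recovers their bound for general potentials and disproves the lower bound that they stated for a known optimal mean.
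\end{abstract}

\section{Introduction}

We consider the stochastic bandit model of \cite{Rob52}. Each arm $i\in\{1,\dots,K\}$ carries its own i.i.d.\ rewards $Y\bi_1,Y\bi_2,\dots$ with unknown mean $\mu\bi$. At round $t$ an agent picks an arm $I_t$, possibly at random, on the basis of what it has seen so far, and collects the next reward of that arm. Fix an arm $\star$ of largest mean. Write $\Delta_i=\mu\bs-\mu\bi$ for the gaps, $\Delta$ for the smallest positive gap, and $T_i(t)$ for the number of pulls of arm $i$ in rounds $1,\dots,t-1$. The \emph{regret} after $n$ rounds is
\[
R_n=\sum_{i:\Delta_i>0}\Delta_i\,\E\,T_i(n+1)\,.
\]

Without side information, $R_n$ must in general grow like $\log n$ \cite{LR85}. The main result of Bubeck, Perchet and Rigollet \cite[Theorem~2]{BPR13} is that an explicit policy keeps $R_n$ bounded, with an explicit dependence on the gaps, when it knows $\mu\bs$ and some $\eps\in(0,\Delta]$. Our aim is to prove this result more simply.

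\subsection{Contributions}

Section~\ref{sec:main} proves the whole of \cite[Theorem~2]{BPR13} from three observations.
\begin{itemize}
\item Attach to each pull a \emph{price}, which is a function of the estimated gap of the arm. The policy spends the same expected amount on every arm.
\item A gap is the sum of its estimate and of the estimation error. Hence every pull of a suboptimal arm has either a high price or a large error.
\item For the optimal arm, the estimated gap is itself an error. Prices and errors are therefore bounded by one and the same series, which two moments suffice to estimate.
\end{itemize}
The original proof splits each pull into three events and bounds them separately, applies Chernoff's bound, integrates the tails, changes variables, and then estimates an integral against $1/(e^{x^2/2}-1)$ for each potential. Here the first two observations form one short lemma, and the rest is the comparison of two decreasing series with their integrals. Since no tail bound is involved, the theorem extends to heavy-tailed rewards with a bounded fourth moment.

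The last two sections are further uses of the lemma and are not needed for the main theorem. Section~\ref{sec:general} recovers the bound for general potentials \cite[Theorem~3]{BPR13}. Section~\ref{sec:LB} shows that the other principal claim of that paper, the lower bound \cite[Theorem~8]{BPR13}, is false.

\subsection{Related works}

Bounded regret under prior information goes back to \cite{LR84}. The closest argument to ours is that of \cite{BPR13}, to which we owe the policy and the idea of comparing the probability of pulling arm $i$ with that of pulling $\star$. A similar comparison drives the analysis of Thompson sampling in \cite{AG13}. We turn it into an exact identity, valid in every round after initialization, and we treat the two arms symmetrically. Equalizing a cost across arms is also the principle of regret balancing \cite{APP20}, where the cost is an empirical regret. Replacing a tail bound by a fourth moment is the device of Cantelli's proof of the strong law of large numbers.

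Later work on this problem has turned to other policies. A variant of Thompson sampling removes the log-log factor of \eqref{eq:log} below, with a considerably longer proof \cite{BL13}. A policy with bounded regret that knows only $\mu\bs$ is analyzed in \cite[Appendix~C]{GMS19}, and threshold policies with bounded satisficing regret are studied in \cite{MHO23}. We use none of these results.

\subsection{Basic assumptions}

Since $\mu\bs$ is known, we shift the rewards so that $\mu\bs=0$. We assume that for every arm the centered reward $Z=Y\bi_1-\mu\bi$ satisfies
\begin{equation}\label{eq:M}
\E Z^2\le 1\,,\qquad \E Z^4\le 10\,.
\end{equation}
This is weaker than the sub-Gaussian assumption of \cite{BPR13}, namely $\E e^{\lambda Z}\le e^{\lambda^2/2}$ for all $\lambda\in\R$. Indeed, that assumption gives
$\frac{\lambda^2}{2}\E Z^2+\frac{\lambda^4}{24}\E Z^4\le \E\cosh(\lambda Z)-1\le e^{\lambda^2/2}-1$.
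Letting $\lambda\to0$ yields $\E Z^2\le1$, and $\lambda=2$ yields $\E Z^4\le\frac32(e^2-1)<10$.

Let $\hmu\bi_s$ be the average of the first $s$ rewards of arm $i$, and let $\xi\bi_s=\hmu\bi_s-\mu\bi$ be its error. Expanding the powers gives
\begin{equation}\label{eq:moments}
\E\,(\xi\bi_s)^2\le\frac1s\,,\qquad
\E\,(\xi\bi_s)^4\le\frac{10s+3s(s-1)}{s^4}\le\frac{10}{s^2}\,.
\end{equation}

\section{A short proof of bounded regret}\label{sec:main}

The policy takes a number $\eps\in[0,\Delta]$ and a potential $\psi$. It is Policy~2 of \cite{BPR13}, where the normalizing constant is misprinted as its reciprocal. Throughout, we set $a=\eps/2$.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textbf{Policy 1.}
\begin{itemize}
\item[(0)] In rounds $1,\dots,K$, pull each arm once.
\end{itemize}
In every round $t>K$:
\begin{itemize}
\item[(1)] If $\max_i\hmu\bi_{T_i(t)}\ge -a$, pull an arm that attains the maximum.
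\item[(2)] If not, pull arm $i$ with probability proportional to $1/\psi\big(|\hmu\bi_{T_i(t)}|\big)$.
\end{itemize}
\end{minipage}}
\medskip

\begin{theorem}\label{th:main}
Under \eqref{eq:M}, Policy~1 satisfies the following for every $n\ge1$. If $\eps\in(0,1\wedge\Delta]$ and $\psi(x)=x^2$, then
\begin{equation}\label{eq:square}
R_n\le\sum_{i:\Delta_i>0}\Big\{\Delta_i+\frac{16}{\Delta_i}\log\Big(\frac{18}{\eps}\Big)\Big\}\,.
\end{equation}
If $\eps=0$ and $\psi(x)=x^2$, then, with $v=\E\,(Y\bs_1)^2$,
\begin{equation}\label{eq:zero}
R_n\le\sum_{i:\Delta_i>0}\Big\{\Delta_i+\frac{2(1+v)\log(en)}{\Delta_i}\Big\}\,.
\end{equation}
If $\eps\in(0,1\wedge\Delta]$ and $\psi(x)=x^2/\log(4x/\eps)$, then
\begin{equation}\label{eq:log}
R_n\le\sum_{i:\Delta_i>0}\Big\{\Delta_i+\frac{32\log(2\Delta_i/\eps)}{\Delta_i}\Big[\frac52+\log\log\Big(\frac4\eps\Big)\Big]\Big\}\,.
\end{equation}
\end{theorem}

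These bounds imply the three bounds of \cite[Theorem~2]{BPR13} as printed, because
\[
16\log(18/\eps)\le32\log(5/\eps)\,,\qquad 2(1+v)\log(en)\le4(1\vee v)\log(9n)\,,\qquad \tfrac52\le3\,.
\]

We derive Theorem~\ref{th:main} from a lemma that uses only one property of the policy. Given measurable functions $c_1,\dots,c_K:\R\to[0,\infty)$, define the \emph{price} of arm $i$ in round $t>K$ by $c_{i,t}=c_i\big(-\hmu\bi_{T_i(t)}\big)$. Let $p_{i,t}$ be the conditional probability that $I_t=i$ given the past. We call a policy \emph{balanced} if it begins with step~(0) and, in every round $t>K$,
\[
p_{i,t}\,c_{i,t}\quad\text{does not depend on } i\,.
\]
Policy~1 is balanced when every $c_i$ equals
\[
c(x)=\psi(x)\,\one\{x>a\}\,.
\]
Indeed, under rule~(1) only an arm of price zero can be pulled, so all the products vanish. Under rule~(2), $p_{i,t}$ is proportional to $1/c_{i,t}$.

\begin{lemma}\label{lem:balance}
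Fix a balanced policy and an arm $i$. Let $b>0$ and a measurable $f:\R\to[0,\infty)$ be such that $c_i(x)+f(y)\ge b$ whenever $x+y=\Delta_i$. Then
\[
\E\,T_i(n+1)\le1+\frac1b\sum_{s=1}^n\E\big[c_\star(-\xi\bs_s)+f(\xi\bi_s)\big]\,.
\]
\end{lemma}

\begin{proof}
We may assume $n>K$, as otherwise $T_i(n+1)\le 1$. Pull number $s+1$ of arm $j$ has price $c_j(-\hmu^{(j)}_s)$, so the total spent on this arm is
\[
S_j=\sum_{t=K+1}^n c_{j,t}\,\one\{I_t=j\}=\sum_{s=1}^{T_j(n+1)-1}c_j(-\hmu^{(j)}_s)\,.
\]
By balance, $\E S_j=\sum_t\E[p_{j,t}c_{j,t}]$ is the same for all $j$. As $\hmu\bs_s=\xi\bs_s$, it follows that
\[
\E S_i=\E S_\star\le\sum_{s=1}^n\E\,c_\star(-\xi\bs_s)\,.
\]
Now $-\hmu\bi_s+\xi\bi_s=\Delta_i$, so $b\le c_i(-\hmu\bi_s)+f(\xi\bi_s)$ for all $s$. Summing over $1\le s<T_i(n+1)$ gives
$b\,(T_i(n+1)-1)\le S_i+\sum_{s=1}^n f(\xi\bi_s)$, and it remains to take expectations.
\end{proof}

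\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $i$ with $\Delta_i>0$. Suppose first that $\eps=0$. If $x+y=\Delta_i$, then $c(x)+y^2\ge\Delta_i^2/2$: this is convexity when $x>0$, and otherwise $y\ge\Delta_i$. Lemma~\ref{lem:balance} with $f(y)=y^2$ gives
\[
\E\,T_i(n+1)\le1+\frac{2}{\Delta_i^2}\sum_{s=1}^n\frac{v+1}{s}\,,
\]
which proves \eqref{eq:zero}.

Suppose now that $\eps>0$. Both potentials increase on $[a,\infty)$; for the second one, $\psi'(x)$ has the sign of $2\log(2x/a)-1\ge 2\log 2-1>0$. Let $f(x)=\psi(x)\one\{x\ge a\}$, so that $c\le f$. If $x+y=\Delta_i$, then $x>\Delta_i/2$ or $y\ge\Delta_i/2$. Since $\Delta_i/2\ge a$, Lemma~\ref{lem:balance} applies with $b=\psi(\Delta_i/2)$ and yields
\begin{equation}\label{eq:W}
\E\,T_i(n+1)\le1+\frac{2}{\psi(\Delta_i/2)}\sum_{s\ge1}W_s\,,
\qquad\text{where } W_s=\max_{j,\pm}\,\E f(\pm\xi^{(j)}_s)\,.
\end{equation}

\smallskip\noindent\emph{The potential $x^2$.}
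Here $f(x)\le\min(x^2,x^4/a^2)$. By \eqref{eq:moments}, $W_s\le q(s):=\min(1/s,m/s^2)$ with $m=10/a^2=40/\eps^2$. The function $q$ decreases, so for any real $u\in[1,m]$,
\begin{equation}\label{eq:q}
\sum_{s\ge u}q(s)\le q(u)+\int_u^\infty q(s)\,ds\le2+\log(m/u)\,.
\end{equation}
Taking $u=1$ gives $\sum_sW_s\le\log(40e^2/\eps^2)\le2\log(18/\eps)$, and \eqref{eq:square} follows from \eqref{eq:W}.

\smallskip\noindent\emph{The potential $x^2/\log(2x/a)$.}
Now $f$ is at most $1/\log2$ times the previous one. By \eqref{eq:q} with $u=1/a^2$,
\[
\sum_{s\ge1/a^2}W_s\le\frac{2+\log10}{\log2}<7\,.
\]
For $s<1/a^2$, let $r=s^{-1/2}>a$. Since $\psi$ increases and $\psi(x)/x^2$ decreases on $[a,\infty)$, we have $f(x)\le\psi(r)(1+x^2/r^2)$ for all $x$. Thus $W_s\le2\psi(s^{-1/2})$, a bound that decreases with $s$, and
\[
\sum_{s<1/a^2}W_s\le2\psi(1)+\int_1^{1/a^2}\frac{2\,ds}{s\log\frac{2}{a\sqrt s}}
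=\frac{2}{\log(4/\eps)}+4\log\frac{\log(4/\eps)}{\log2}\le3+4\log\log\frac4\eps\,.
\]
The last step uses $\eps\le1$ and $2/\log4-4\log\log2<3$. Hence $\sum_sW_s\le10+4\log\log(4/\eps)$. As $2/\psi(\Delta_i/2)=8\log(2\Delta_i/\eps)/\Delta_i^2$, the bound \eqref{eq:log} follows from \eqref{eq:W}.
\end{proof}

\section{General potentials}\label{sec:general}

The next statement is \cite[Theorem~3]{BPR13}, with a factor $2$ removed from the integral. It involves the Gaussian tail explicitly, so we return to sub-Gaussian rewards. For these, Chernoff's bound gives, for $u>0$ and either sign,
\begin{equation}\label{eq:g}
\sum_{s\ge1}\P(\pm\xi\bi_s\ge u)\le\sum_{s\ge1}e^{-su^2/2}=\frac1{e^{u^2/2}-1}\le\frac2{u^2}\,.
\end{equation}

\begin{theorem}\label{th:general}
Let the rewards be sub-Gaussian and let $\eps\in[0,\Delta]$. Let $\psi:[a,\infty)\to[0,\infty)$ be differentiable, increasing, and positive except possibly at $0$. For all $n\ge1$, Policy~1 satisfies
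\[
R_n\le\sum_{i:\Delta_i>0}\Big\{\Delta_i+\frac8{\Delta_i}+\frac{\Delta_i\,B}{\psi(\Delta_i/2)}\Big\}\,,
\]
where $B=\sum_{s=1}^n\E\,\psi(|\hmu\bs_s|)$ if $\eps=0$, and
$\displaystyle B=\frac{8\psi(\eps/2)}{\eps^2}+\int_{\eps/2}^\infty\frac{\psi'(u)}{e^{u^2/2}-1}\,du$ if $\eps>0$.
\end{theorem}

\begin{proof}
Use Lemma~\ref{lem:balance} with $b=\psi(\Delta_i/2)$ and $f(y)=b\,\one\{y\ge\Delta_i/2\}$. By \eqref{eq:g}, the terms in $f$ contribute at most $8/\Delta_i^2$ to $\E\,T_i(n+1)$. It remains to see that $\sum_{s\le n}\E\,c(-\xi\bs_s)\le B$. For $\eps=0$, this holds because $c(x)\le\psi(|x|)$. For $\eps>0$, we integrate the tail as in \cite{BPR13}: apply \eqref{eq:g} to each indicator in
\[
c(x)=\psi(a)\one\{x>a\}+\int_a^\infty\psi'(u)\one\{x>u\}\,du\,.\qedhere
\]
\end{proof}

\section{A lower bound that fails}\label{sec:LB}

Consider the two-armed problems $\nu_0=\cN(0,1)\otimes\cN(-1,1)$ and $\nu_\Delta=\cN(-\Delta,1)\otimes\cN(0,1)$ for $\Delta\in(0,1]$. Theorem~8 of \cite{BPR13} asserts that, for every policy and every $n$,
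\begin{equation}\label{eq:claim}
\max\Big(R_n(\nu_0),\ \sup_{\Delta\in(0,1]}\Delta R_n(\nu_\Delta)\Big)\ge\frac12\log(n/139)\,.
\end{equation}
A later note \cite{Err} reports that the proof is incorrect and leaves the statement undecided. We refute it by giving the two arms different prices.

\begin{theorem}\label{th:counter}
For each $\eta>0$ there is a policy such that, for all $n\ge1$,
\[
R_n(\nu_0)\le9+\eta\log(en)\qquad\text{and}\qquad\sup_{\Delta\in(0,1]}\Delta R_n(\nu_\Delta)\le9+32/\eta\,.
\]
In particular, the choice $\eta=1/4$ violates \eqref{eq:claim} for all large $n$.
\end{theorem}

\begin{proof}
Let $c_1(x)=\eta x^2\one\{x>0\}$ and $c_2(x)=\one\{x>1/2\}$. After step~(0), pull an arm of price zero if there is one, and otherwise pull arm $i$ with probability proportional to $1/c_{i,t}$. This policy is balanced.

Under $\nu_0$ we have $\star=1$. Lemma~\ref{lem:balance} with $i=2$, $b=1$ and $f(y)=\one\{y\ge1/2\}$ gives, by \eqref{eq:moments} and \eqref{eq:g},
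\[
R_n(\nu_0)=\E\,T_2(n+1)\le1+\eta\log(en)+8\,.
\]
Under $\nu_\Delta$ we have $\star=2$. The lemma with $i=1$, $b=\eta\Delta^2/4$ and $f(y)=b\,\one\{y\ge\Delta/2\}$ gives, by \eqref{eq:g},
\[
\Delta R_n(\nu_\Delta)=\Delta^2\,\E\,T_1(n+1)\le\Delta^2\Big(1+\frac{8}{b}+\frac8{\Delta^2}\Big)\le9+\frac{32}\eta\,.\qedhere
\]
\end{proof}

For a given horizon $n$, taking $\eta=(\log(en))^{-1/2}$ makes the left-hand side of \eqref{eq:claim} of order at most $\sqrt{\log n}$. So no change of the constants can repair that inequality.

\end{document}
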